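\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumptions}

\title{On the generic purity of Markovian equilibria\\ in multidimensional wars of attrition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A war of attrition driven by a linear diffusion has a Markov-perfect equilibrium, but the players may have to randomize by means of local times. We show that in higher dimensions this is exceptional. For an elliptic diffusion in a bounded domain of dimension $d\ge2$, any number of players, and a residual set of continuous or $C^1$ payoffs, there is a Markov-perfect equilibrium in first entry times, and every Markov-perfect equilibrium is pure. For $d=1$, pure equilibria are absent in an open set of games. For almost every smooth payoff and $d\ge2$, the only possible randomization is stopping at a locally bounded rate, and two-player equilibria of this form exist. The main tool is a uniqueness theorem for optimal stopping: an arbitrarily small smooth perturbation of the reward removes indifference, up to polar sets, in all subdomains and for all boundary values at once.
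\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 91A55; secondary 60G40, 91A15, 35R35\\
\textit{key words:} Dynkin games, war of attrition, Markov-perfect equilibria, purification, obstacle problem, polar sets.}

\section{Introduction}

This paper asks whether the players of a Markovian stopping game need to randomize when the state has more than one dimension.

\subsection{Stopping games and first entry times}

A Markovian stopping problem is solved by the first entry time into the set where value and reward agree. Bensoussan and Friedman \cite{BF} proposed the same description for nonzero-sum games: a sufficiently regular solution of a system of quasi-variational inequalities yields an equilibrium in first entry times. The difficulty is to find a solution.

In a war of attrition, player $i$ receives $g_i$ if she stops first and a larger amount $f_i$ if someone else does. For general Markov processes, equilibria in entry times have been obtained in the zero-sum case \cite{EP} and under supermartingale assumptions on the $f_i$ \cite{CL}; see also \cite{Nagai}. For linear diffusions there are further sufficient conditions on the shape of the payoffs \cite{DFM}. Pure Nash equilibria exist much more generally \cite{HZ}, but these need not be Markovian or subgame perfect.

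\subsection{Markovian randomization and the role of the dimension}

For linear diffusions, Christensen and Schultz \cite{CS} and D\'ecamps, Gensbittel and Mariotti \cite{DGM} proved that Markov-perfect equilibria exist once randomization is allowed. An example in \cite{DGM} has no pure one. The simplest randomized strategies stop on entering a set $S$, and before that at a rate $\psi(X_t)$. Their conditional probability of not having stopped by time $t$ is
\begin{equation}\label{elem}
M_t=\ind{t<\eta^S}\exp\Big(-\int_0^t\psi(X_s)\,ds\Big),\qquad \eta^S=\inf\{t\ge0:X_t\in S\}.
\end{equation}
They appear in symmetric games \cite{Steg}. With asymmetric players on the line, rates of this kind can be ruled out under natural assumptions \cite{GKK}, and the mixed equilibria use local times instead \cite{DGM0}. Local times on hypersurfaces were recently used in multidimensional preemption games \cite{CO}.

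One might therefore expect higher dimensions to require ever larger classes of strategies. There is, however, an effect in the other direction. For $d\ge2$ a diffusion does not hit points, and the entry time into a cloud of tiny sets can imitate stopping at a finite rate. This is the homogenization phenomenon of Cioranescu and Murat \cite{CM}, expressed through stopping times by Baxter, Dal Maso and Mosco \cite{BDM}. It suggests that approximate pure equilibria exist. It does not give exact ones, since limits of pure strategies are randomized, and we shall see that exact ones can fail to exist.

\subsection{Main contributions and structure of the paper}

We prove that for $d\ge2$ this failure is exceptional. For generic payoffs of any smoothness below $C^2$, an equilibrium in first entry times exists and all Markov-perfect equilibria are pure (Theorem \ref{main1}). No monotonicity or supermartingale condition is imposed. For generic payoffs of class $C^2$ up to $C^\infty$, all equilibria are played as in \eqref{elem}, and for two players one exists (Theorem \ref{main2}). So local times, which cannot be dispensed with on the line, generically do not occur in higher dimensions. Unlike in Harsanyi's purification \cite{Harsanyi}, the perturbed payoffs are common knowledge.

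A player's best response problem depends on the opponents' strategies, which move when her payoff is perturbed. It is therefore not enough to make the optimal stopping time unique in one problem. Theorem \ref{strict} does so for all boundary values simultaneously. For a single obstacle problem, generic absence of indifference is closely related to Mignot's differentiability theory \cite{Mignot}. Bernard and Contreras \cite{BC} used convexity to control the minimizers in finite-dimensional families of linear problems. Our family is infinite-dimensional, and we combine a quantitative convexity argument with a bound on its metric entropy. That bound adapts the iterated Caccioppoli argument known for linear equations, see \cite{BL}. The generic regularity theory of \cite{FRS} is of a different kind, as it fixes the obstacle and discards exceptional boundary values.

Section \ref{setup} states the results. Section \ref{secstrict} proves the uniqueness theorem for one player. In Section \ref{secwhere} we deduce that randomization can take place only where the contact sets of two players meet. Sections \ref{secpure} and \ref{secsmooth} contain the proofs of the two main theorems. Section \ref{secsharp} shows that their restrictions are needed, and Section \ref{disc} discusses what remains open.

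\section{Setup and main results}\label{setup}

Let $D\subset\R^d$ be a bounded domain with smooth boundary. Let $X$ be the diffusion on $\R^d$ with generator
\[
L=\sum_{k,l}\alpha_{kl}\partial_k\partial_l+\sum_k\beta_k\partial_k,
\]
where the coefficients are bounded and Lipschitz and $\alpha$ is uniformly elliptic. We use the augmented natural filtration $(\mathcal F_t)$ and the shifts $\theta_t$. We write $\eta^H$ for the first entry time into $H$ and $\tau^U$ for the first exit time from $U$, and we put $\zeta=\tau^D$. A point $x$ is \emph{regular} for $H$ if $\inf\{t>0:X_t\in H\}=0$ $\PR_x$-a.s. A set is \emph{polar} if it is a.s.\ not visited at positive times. Here and below, ``a.s.'' refers to every starting point, and ``measurable'' means universally measurable.

\begin{definition}(Markovian randomized stopping time)\\
Let $(M_t)_{t<\zeta}$ be adapted, right-continuous, nonincreasing and $[0,1]$-valued, and put $M_{0-}=1$. Let
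\[
\tau(u)=\inf\{t<\zeta:M_t<u\}\wedge\zeta,\qquad u\in(0,1).
\]
Choosing $u$ uniformly and independently of $X$ gives a \emph{randomized stopping time} $\tau$. It is \emph{Markovian} if $M_0=\ind{X_0\notin S}$ for a Borel set $S\subset D$, its \emph{stopping set}, and if for every stopping time $\sigma$, a.s.,
\begin{equation}\label{markov}
M_{\sigma+t}=M_{\sigma-}\,(M_t\circ\theta_\sigma),\qquad 0\le t<\zeta-\sigma .
\end{equation}
\end{definition}

Thus a player who has not stopped before $\sigma$ acts as if the game began at $X_\sigma$. For $d=1$ this covers the strategies of \cite{CS,DGM}. Approximating $\eta^S$ from above by entry times into compact subsets of $S$, we see that $M_{\eta^S}=0$ on $\{\eta^S<\zeta\}$. In particular, $S$ contains all points of $D$ that are regular for it. For such $S$ and locally bounded $\psi\ge0$, the process \eqref{elem} is Markovian.

There are $N\ge2$ players, with discount rates $r_i\ge0$ and payoffs $g_i,f_i\in C(\overline D)$. They choose randomized stopping times $\tau_i$, with independent randomization. With $\rho_i=\min_{j\ne i}\tau_j$, player $i$ receives
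\[
J^i(x,\tau_1,\dots,\tau_N)=\Ex_x\big[e^{-r_i\tau_i}g_i(X_{\tau_i})\ind{\tau_i\le\rho_i}+e^{-r_i\rho_i}f_i(X_{\rho_i})\ind{\rho_i<\tau_i}\big].
\]

\begin{definition}(equilibrium)\\
Markovian randomized stopping times $\tau_1,\dots,\tau_N$ form a \emph{Markov-perfect equilibrium}, or simply an \emph{equilibrium}, if for no $x\in D$ and no $i$ can $J^i$ be increased by replacing $\tau_i$ with another randomized stopping time, Markovian or not. Let $M^i$ and $S_i$ belong to $\tau_i$, and let $S=\bigcup_iS_i$. The equilibrium is \emph{elementary} if there are locally bounded measurable $\psi_i\ge0$ on $D$ such that, a.s.,
\[
M^i_t=\exp\Big(-\int_0^t\psi_i(X_s)\,ds\Big)\qquad\text{for }t<\eta^S\wedge\zeta .
\]
It is \emph{pure} if this holds with all $\psi_i=0$.
\end{definition}

The game is over by time $\eta^S\wedge\zeta$. In a pure equilibrium it ends exactly then, and it is ended by player $i$ if $X$ is in $S_i$.

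\begin{assumption} For every $i$:
\begin{itemize}
\item[(A)] $g_i<f_i$ on $D$.
\item[(B)] $g_i=f_i$ on $\partial D$.
\end{itemize}
\end{assumption}

These are in force for all games below. Assumption (A) is the strict second-mover advantage, and (B) is the boundary condition of \cite{CS}. We put $k_i=f_i-g_i$. For $g_i\in C^2(\overline D)$ we put $\ell_i=(r_i-L)g_i$, the rate at which player $i$ loses by waiting.

For $0\le\gamma<\infty$ let $\mathcal C^\gamma$ be the closure of $C^\infty(\overline D)$ in the H\"older space $C^\gamma(\overline D)$. For integer $\gamma$ this is the usual space. Let $\mathcal C^\infty=C^\infty(\overline D)$. A Borel subset of $(\mathcal C^\gamma)^N$ is \emph{prevalent} \cite{HSY} if there is a random element $\xi$ with compactly supported law such that, for every $g$, the set a.s.\ contains $g+\xi$.

\begin{theorem}\label{main1}
Let $d\ge2$ and $0\le\gamma<2$. There is a dense $G_\delta$ set of $g=(g_1,\dots,g_N)\in(\mathcal C^\gamma)^N$ such that, for all $f_1,\dots,f_N$ satisfying (A) and (B):
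\begin{enumerate}[(i)]
\item there are pairwise disjoint sets $S_1,\dots,S_N$, closed in $D$, whose first entry times form a Markov-perfect equilibrium;
\item every Markov-perfect equilibrium is pure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $d\ge2$ and $2\le\gamma\le\infty$. There is a prevalent dense $G_\delta$ set of $g\in(\mathcal C^\gamma)^N$ such that, for all $f_1,\dots,f_N$ satisfying (A) and (B):
\begin{enumerate}[(i)]
\item every Markov-perfect equilibrium is elementary, with rates that vanish except where at least two of the $\ell_i$ are nonnegative;
\item if $N=2$, there is a Markov-perfect equilibrium in strategies of the form \eqref{elem};
\item if the sets $\{x\in D:\ell_i(x)\ge0\}$ are pairwise disjoint, both conclusions of Theorem \ref{main1} hold.
\end{enumerate}
\end{theorem}

The next proposition shows why Theorem \ref{main1} restricts the dimension, the set of payoffs and the smoothness.

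\begin{proposition}\label{sharp}
Let $N=2$, $r_1=r_2=0$, and let $X$ be Brownian motion.
\begin{enumerate}[(i)]
\item For $d=1$ there are $D$, $k=(k_1,k_2)$ and a nonempty open set of $g\in(\mathcal C^0)^2$ for which the game with $f=g+k$ has no pure equilibrium.
\item For every $d\ge2$, some game with Lipschitz payoffs has no pure equilibrium.
\item For $\gamma\ge2$, all games with $g$ in some nonempty open subset of $(\mathcal C^\gamma)^2$ have an equilibrium that is not pure.
\end{enumerate}
\end{proposition}

\begin{remark}
Uniformly small changes of the payoffs change each $J^i$ uniformly little. So for $d\ge2$, Theorem \ref{main1} gives \emph{every} game, for every $\eps>0$, first entry times that form an $\eps$-equilibrium at all starting points.
\end{remark}

\section{Generic strictness in optimal stopping}\label{secstrict}

This section concerns one player. We fix $r\ge0$, and the words harmonic, subharmonic and superharmonic refer to $L-r$.

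\subsection{Local solutions}

We use the following classical facts.
\begin{itemize}
\item[(P1)] For open $U\subset D$ and $t>0$, the process killed at $\tau^U$ has a transition density, and the functions $x\mapsto\Ex_x[h(X_t);t<\tau^U]$ with $|h|\le1$ are locally equicontinuous on $U$. So are the harmonic functions on $U$ bounded by $1$.
\item[(P2)] Polar sets and regular points are the same as for Brownian motion \cite[Chapter VII]{Herve}. Hence the points of a Borel set that are not regular for it form a polar set, and bounded excessive functions of the killed process are continuous along paths before killing. For $d\ge2$, a compact set that carries no probability measure of finite Newtonian energy (logarithmic energy if $d=2$) is polar and Lebesgue null. See \cite{BG,Doob}.
\item[(P3)] A continuous subharmonic $w\ge0$ is a weak subsolution in $H^1_{\mathrm{loc}}$ \cite{HH}. If $w$ is defined on $B(x,3h)$, $h\le1$, and $\|\cdot\|$ is the root mean square over $B(x,2h)$, then
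\[
h\|\nabla w\|\le C\sup_{B(x,3h)}w,\qquad \sup_{B(x,h)}w\le C\|w\|,
\]
where $C$ depends only on $L$ and $r$ \cite[Chapter 8]{GT}.
\end{itemize}

\begin{definition}(local solution)\\
Let $g\in C(\overline D)$ and let $U\subset D$ be open. A \emph{local solution} for $g$ on $U$ is a continuous superharmonic function $v\ge g$ on $U$ that is harmonic outside its \emph{contact set} $K=\{x\in U:v(x)=g(x)\}$.
\end{definition}

For bounded measurable $b\ge g$ on $\partial U$, put
\[
R_U[g,b](x)=\sup_\tau\Ex_x\big[e^{-r\tau}g(X_\tau)\ind{\tau<\tau^U}+e^{-r\tau^U}b(X_{\tau^U})\ind{\tau\ge\tau^U}\big],\qquad x\in\overline U .
\]
The next lemma is standard; the Appendix contains a proof.

\begin{lemma}\label{local}
\begin{enumerate}[(i)]
\item The function $v=R_U[g,b]$ is a local solution on $U$, the time $\eta^K\wedge\tau^U$ is optimal, and $v=R_{U'}[g,v]$ on every open $U'\subset U$.
\item Every local solution $v$ on $U$ satisfies $v=R_B[g,v]$ on balls $B\Subset U$.
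\item If $g^n\to g$ uniformly, a bounded sequence of local solutions for $g^n$ on $U$ has a subsequence converging locally uniformly to a local solution for $g$.
\end{enumerate}
\end{lemma}

Each local solution $v$ has a nondecreasing continuous additive functional $A$ such that
\begin{equation}\label{doob}
e^{-rt}v(X_t)+\int_0^te^{-rs}\,dA_s
\end{equation}
is a martingale up to $\tau^B$ for all balls $B\Subset U$ \cite[Chapter IV]{BG}. It measures the loss caused by waiting and grows only when $X\in K$.

\begin{definition}(strict payoff)\\
We call $g\in C(\overline D)$ \emph{strict} if, for every local solution for $g$ on any open set, and every $x\in K$ that is regular for $K$, we have $\PR_x(A_t>0\text{ for all small }t>0)=1$.
\end{definition}

So for a strict payoff any delay is costly at all contact points outside a polar set. We shall use the following consequence.

\begin{lemma}\label{stable}
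Let $v$ be a local solution for a strict $g$, and let $x\in K$ be regular for $K$. Let $v^n$ be local solutions for arbitrary continuous payoffs, with contact sets $K^n$, such that $v^n\to v$ uniformly near $x$. Then $\eta^{K^n}\to0$ in $\PR_x$-probability.
\end{lemma}

\begin{proof}
Take a small ball $B$ around $x$ and put $\sigma_n=\eta^{K^n}\wedge\tau^B$. Since $v^n(x)=\Ex_x[e^{-r\sigma_n}v^n(X_{\sigma_n})]$, \eqref{doob} gives
\[
\Ex_x\int_0^{\sigma_n}e^{-rs}\,dA_s\le2\sup_{\overline B}|v^n-v|\longrightarrow0 .
\]
Strictness forces $\sigma_n\to0$ in probability, and $\tau^B>0$.
\end{proof}

\subsection{Almost every payoff is strict}

Let $\delta_n=2^{-2^n}$ and $\lambda_n=\log(1/\delta_n)$. The \emph{cells} of level $n$ are the cubes $Q_{n,z}=\delta_n(z+[0,1)^d)$, $z\in\mathbb Z^d$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]^d$ and supported in $(-\frac12,\frac32)^d$. Put $\chi_{n,z}(x)=\chi(x/\delta_n-z)$ and
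\begin{equation}\label{xi}
\xi=\sum_{n\ge1}\sum_{z\in\mathbb Z^d}a_{n,z}\,\chi_{n,z},
\end{equation}
where the $a_{n,z}$ are independent and $a_{n,z}$ is uniform on $[0,\delta_n^n]$. The $n$th term has $C^k$ norm at most $C_k\delta_n^{n-k}$. Hence the law of $\xi$ has compact support in $C^\infty(\overline D)$, and this support contains $0$.

\begin{theorem}\label{strict}
Let $d\ge2$. There is a $G_\delta$ set $\mathcal G_r\subset C(\overline D)$ of strict payoffs such that $\PR(g+\xi\in\mathcal G_r)=1$ for every $g\in C(\overline D)$. In particular, $\mathcal G_r\cap\mathcal C^\gamma$ is a prevalent dense $G_\delta$ in $\mathcal C^\gamma$ for all $0\le\gamma\le\infty$.
\end{theorem}

The proof uses three lemmas. Lemma \ref{reduce} expresses indifference through a measure that does not charge polar sets. Lemma \ref{entropy} shows that there are few essentially different boundary values. Lemma \ref{count} shows that indifference in many cells is so unlikely that a union bound over all boundary values succeeds. What remains is too small to be hit.

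A \emph{window} consists of a rational point $x_0$, a rational $R\in(0,1]$ with $B(x_0,3R)\Subset D$, and an integer $\Lambda\ge1$. We write $B=B(x_0,2R)$ and $B'=B(x_0,R)$. Let $\mathcal V(g)$ be the set of local solutions for $g$ on $B(x_0,3R)$ with $|v|\le\Lambda$. For $v\in\mathcal V(g)$, the times
\[
\eta=\eta^K\wedge\tau^B\quad\le\quad\tau^*=\inf\{t:A_t>0\}\wedge\tau^B
\]
are both optimal in $R_B[g,v]$. Let $\Ex_B$ denote expectation with $X_0$ uniform on $B$, and define
\[
m_v(H)=\Ex_B\big[e^{-r\eta};\,X_\eta\in H,\ \tau^*=\tau^B\big],\qquad H\subset B .
\]
This measure records where the player may stop although she can also reach $\partial B$ without loss. Constants below depend on the window, but not on the payoff.

\begin{lemma}\label{reduce}
If $m_v(B')=0$ for every window and every $v\in\mathcal V(g)$, then $g$ is strict.
\end{lemma}

\begin{proof}
Suppose that strictness fails for $v$ at a regular point $x\in K$. For a small enough window with $x\in B'$ we have $v\in\mathcal V(g)$ and $\PR_x(A_{\tau^B}=0)>0$. By regularity, $X$ a.s.\ visits $K$ during $(0,\tau^{B'})$. So for some rational $t>0$, with positive probability, the path shifted by $t$ lies in the event $\{\eta^K<\tau^{B'},\,A_{\tau^B}=0\}$. As $X_t$ has a density, this event has positive probability for a set of starting points in $B'$ of positive measure. Thus $m_v(B')>0$.
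\end{proof}

\begin{lemma}\label{entropy}(entropy of boundary values)\\
Let $\Omega=\{x:\dist(x,\partial B)<R/2\}$. There are constants $c_0\ge2$ and $C$ with the following property. Given $g^0\in C(\overline D)$ and $0<\eps<\frac12$, consider all $v$ with $|v|\le\Lambda$ that are local solutions on $\Omega$ for some payoff within $\eps$ of $g^0$ on $\Omega$. They can be divided into at most $\exp(C\log^d(1/\eps))$ classes, each of diameter at most $c_0\eps$ in the supremum norm on $\partial B$.
\end{lemma}

\begin{proof}
Let $v,v'$ be two such functions. On $\{v>v'+2\eps\}$ the function $v$ lies strictly above its payoff and is harmonic, while $v'+2\eps$ is superharmonic. Hence
\begin{equation}\label{sub}
(v-v'-2\eps)^+\text{ is subharmonic on }\Omega .
\end{equation}

Suppose that a family of these functions has diameter at most $\Delta\ge c_0\eps$ on a ball $B(x,3h)\subset\Omega$. We claim that it splits into a bounded number of parts of diameter at most $\Delta/2$ on $B(x,h)$. Fix a member $v_0$, and put $w_\pm=(\pm(v-v_0)-2\eps)^+$ for each member $v$. By \eqref{sub} and (P3), the functions $w_\pm/\Delta$ lie in a fixed bounded subset of $H^1$ once $B(x,2h)$ is rescaled to the unit ball. Let $\vartheta>0$. By Rellich's theorem, the family splits into $C(\vartheta)$ parts in each of which $w_+$ and $w_-$ vary by at most $\vartheta\Delta$ in the norm $\|\cdot\|$ of (P3). Since $|v-v_0-(w_+-w_-)|\le2\eps$, two members of one part satisfy $\|v-v'\|\le2\vartheta\Delta+4\eps$. By \eqref{sub} and (P3) again,
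\[
\sup_{B(x,h)}|v-v'|\le2\eps+C(2\vartheta\Delta+4\eps).
\]
The claim follows with $\vartheta=1/(8C)$ and $c_0=8+16C$.

Now let $k=\lceil\log_2(2\Lambda/\eps)\rceil$, $h=R/(7k)$ and
\[
\Omega_l=\{x:\dist(x,\partial B)\le3h(k-l)\},\qquad 0\le l\le k .
\]
We start with a single class, of diameter at most $2\Lambda$ on $\Omega_0$. Suppose that all classes have diameter at most $\Delta=2^{1-l}\Lambda$ on $\Omega_l$. If $\Delta<c_0\eps$ we are done, and this happens at $l=k$ at the latest. Otherwise, cover $\partial\Omega_{l+1}$ by $Ck^{d-1}$ balls of radius $h$ centred on it, and apply the claim to each ball. Every class splits into at most $\exp(Ck^{d-1})$ classes of diameter at most $\Delta/2$ on $\partial\Omega_{l+1}$. By \eqref{sub} and the maximum principle, the same bound holds on $\Omega_{l+1}$. In total we obtain at most $\exp(Ck^d)$ classes.
\end{proof}

Call a cell $Q$ of level $n$ \emph{heavy} for $v$ if it meets $B'$ and $m_v(Q\cap B)\ge\delta_n^{d+1}$. Call $J\subset\mathbb Z^d$ \emph{admissible} at level $n$ if its elements are congruent modulo $2\mathbb Z^d$ and all $Q_{n,z}$, $z\in J$, meet $B'$. The functions $\chi_{n,z}$, $z\in J$, then have disjoint supports. Let $\mathcal B(n,J)$ be the closure in $C(\overline D)$ of
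\[
\{g:\text{ for some }v\in\mathcal V(g),\text{ all cells }Q_{n,z},\ z\in J,\text{ are heavy}\}.
\]
Let $\mathcal B_n$ be the finite union of the $\mathcal B(n,J)$ over the admissible $J$ of size
\[
q_n=\lceil c_1(n\lambda_n)^{d-1}\rceil .
\]

\begin{lemma}\label{count}
The constant $c_1$ can be chosen so that $\PR(g+\xi\in\mathcal B_n)\le e^{-n}$ for all large $n$ and all $g\in C(\overline D)$.
\end{lemma}

\begin{proof}
Drop the index $n$ from $\delta,\lambda,q,Q,\chi$, and put $\eps=\delta^{2n}$, $w=\delta^{d+1}$. Fix an admissible $J$ of size $q$. Condition on all coefficients in \eqref{xi} except $a=(a_{n,z})_{z\in J}$. Then
\[
g+\xi=g^0+\phi_a,\qquad \phi_a=\sum_{z\in J}a_z\chi_z,
\]
with $g^0$ fixed. For large $n$, $\phi_a$ vanishes on $\Omega$.

Call $a$ bad if $g^0+\phi_a\in\mathcal B(n,J)$. For each bad $a$, choose $g_a$ within $\eps$ of $g^0+\phi_a$ and $v_a\in\mathcal V(g_a)$ for which all $Q_z$, $z\in J$, are heavy. Let $\eta_a$ and $\tau^*_a$ be its two optimal times, and put
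\[
p_z(a)=\Ex_B[e^{-r\eta_a}\chi_z(X_{\eta_a})]\in[0,1].
\]
Label $a$ by the class of $v_a$ in Lemma \ref{entropy}, together with the numbers $p_z(a)$ rounded down to multiples of $w/(2q)$. There are at most $\exp(C(n\lambda)^d)(3q/w)^q$ labels. We claim that two bad vectors $a,a'$ with the same label satisfy
\begin{equation}\label{close}
\Delta:=\max_{z\in J}|a_z-a'_z|\le4c_0\eps/w .
\end{equation}

Exchanging $a$ and $a'$ if necessary, choose $z$ with $a_z-a'_z=\Delta$. Put $\phi=\phi_a-\phi_{a'}$. For $\tau\le\tau^B$ let $I_a(\tau)$ be the reward of $\tau$ in the problem $R_B[g_a,v_a]$ under $\Ex_B$. Then
\[
\big|I_a(\tau)-I_{a'}(\tau)-\Ex_B[e^{-r\tau}\phi(X_\tau)]\big|\le c_0\eps .
\]
Let $\hat\tau=\tau^*_a$ on $\{X_{\eta_a}\in Q_z\}$ and $\hat\tau=\eta_a$ otherwise. This stopping time maximizes $I_a$, and $\eta_{a'}$ maximizes $I_{a'}$. Adding $I_a(\hat\tau)\ge I_a(\eta_{a'})$ and $I_{a'}(\eta_{a'})\ge I_{a'}(\hat\tau)$ gives
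\[
\Ex_B[e^{-r\hat\tau}\phi(X_{\hat\tau})]\ge p(a')\cdot(a-a')-2c_0\eps .
\]
On the other hand, $\phi=\Delta$ on $Q_z$, $\phi\le\Delta$ everywhere, and $\phi=0$ on $\partial B$. Therefore
\[
\Ex_B[e^{-r\hat\tau}\phi(X_{\hat\tau})]\le p(a)\cdot(a-a')-\Delta\,m_{v_a}(Q_z).
\]
We have $m_{v_a}(Q_z)\ge w$, and $p(a)-p(a')$ has $\ell^1$ norm at most $w/2$. So $\Delta w\le\Delta w/2+2c_0\eps$, which is \eqref{close}.

The bad vectors are thus covered by one cube of side $4c_0\eps/w$ per label, while $a$ is uniform on $[0,\delta^n]^J$. There are at most $(C\delta^{-d})^q$ sets $J$, and $q\le C\delta^{-d}$. For large $n$ we obtain
\[
\PR(g+\xi\in\mathcal B_n)\le e^{C(n\lambda)^d}\big(C\delta^{\,n-4d-2}\big)^q\le\exp\big(C(n\lambda)^d-qn\lambda/2\big).
\]
Here $C$ does not depend on $c_1$, so we may take $c_1=2C+2$.
\end{proof}

\begin{proof}(of Theorem \ref{strict})\\
Let $\mathcal G_r$ be the set of $g$ such that, for every window,
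\[
\sum_{n:\,g\notin\mathcal B_n}\frac1n=\infty .
\]
The sets $\mathcal B_n$ are closed and there are countably many windows, so $\mathcal G_r$ is a $G_\delta$. By Lemma \ref{count} and the Borel--Cantelli lemma, it contains $g+\xi$ a.s.\ for every $g$. Density in $\mathcal C^\gamma$ follows because $\xi$ is arbitrarily small with positive probability.

It remains to show that each $g\in\mathcal G_r$ is strict. Suppose that $m_v(B')>0$ for some window and some $v\in\mathcal V(g)$. Let $\mathcal N=\{n\ge n_0:g\notin\mathcal B_n\}$. At each level $n\in\mathcal N$ there are at most $2^dq_n$ heavy cells, and the other cells meeting $B'$ have total mass at most $C\delta_n$. Let $H$ be the intersection over $n\in\mathcal N$ of the closures of the unions of the heavy cells. For large $n_0$, the compact set $H$ has $m_v(H)>0$.

Let $\nu$ be a probability measure on $H$. For $n\in\mathcal N$, the set $H$ splits into $2^dq_n$ pieces of diameter at most $\sqrt d\,\delta_n$. By the Cauchy--Schwarz inequality,
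\[
(\nu\otimes\nu)\big(|x-y|\le\sqrt d\,\delta_n\big)\ge\frac1{2^dq_n}.
\]
For $d\ge3$ the Newtonian energy of $\nu$ is therefore at least $c\,\delta_n^{2-d}/q_n$, which tends to infinity. For $d=2$ we use $\log(\delta_{n-1}/\delta_n)=\lambda_n/2$ and $q_n\le Cn\lambda_n$ to get
\[
\iint\log^+\frac1{|x-y|}\,d\nu\,d\nu=\int_0^1(\nu\otimes\nu)(|x-y|\le t)\,\frac{dt}t\ge\sum_{n\in\mathcal N}\frac{\lambda_n}{8q_n}\ge c\sum_{n\in\mathcal N}\frac1n=\infty .
\]
By (P2), $H$ is polar and Lebesgue null. Hence $m_v(H)=0$, a contradiction. Lemma \ref{reduce} completes the proof.
\end{proof}

\section{Where randomization can occur}\label{secwhere}

We return to the game. For player $i$, the notions of Section \ref{secstrict} are understood with $r=r_i$. Fix an equilibrium with payoff functions $V_i\ge g_i$. Let $K_i=\{x\in D:V_i(x)=g_i(x)\}$, let $\overline K_i$ be its closure in $D$, and put
\[
Z=\bigcup_{i\ne j}\overline K_i\cap\overline K_j,\qquad U_i=D\setminus\bigcup_{j\ne i}\overline K_j .
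\]
Player $i$ may wait until a stopping time $\sigma<\zeta$ and then start her strategy afresh. By \eqref{markov}, this gives
\begin{equation}\label{wait}
V_i(x)\ge\Ex_x\big[e^{-r_i\rho_i}f_i(X_{\rho_i})\ind{\rho_i<\sigma}+e^{-r_i\sigma}V_i(X_\sigma)\ind{\rho_i\ge\sigma}\big].
\end{equation}

\begin{proposition}\label{where}
If all $g_i$ are strict, then a.s.\ each $M^i$ is continuous on $[0,\eta^S\wedge\zeta)$, and on this interval $dM^i$ is carried by $\{t:X_t\in Z\}$. In particular, the equilibrium is pure if $Z=\varnothing$.
\end{proposition}

We need two lemmas, which hold in every dimension. The first is a version of the indifference argument in \cite[Section 4]{CS}. Let $\hat S_i$ be the set of $x\in D$ with $\PR_x(M^i_t<1\text{ for all }t\in(0,\zeta))=1$.

\begin{lemma}\label{support}
For each $u\in(0,1)$ we have $X_{\tau_i(u)}\in\hat S_i$ a.s.\ on $\{\tau_i(u)<\zeta\}$. Moreover, $S_i\subset K_i$ and $\hat S_i\subset K_i\cup\bigcup_{j\ne i}S_j$.
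\end{lemma}

\begin{proof}
At $\sigma=\tau_i(u)<\zeta$ we have $M^i_{\sigma-}\ge u>M^i_{\sigma+t}$ for $t>0$. The first claim follows from \eqref{markov} and the strong Markov property. The inclusion $S_i\subset K_i$ is clear.

Let $x\in\hat S_i$ lie in no $S_j$, $j\ne i$. Under $\PR_x$ we have $\rho_i>0$, and $\tau_i(u)\to0$ as $u\uparrow1$. So the payoff of $\tau_i(u)$ tends to $g_i(x)$. These payoffs are at most $V_i(x)$ and have average $V_i(x)$, so almost all of them equal $V_i(x)$. Hence $x\in K_i$.
\end{proof}

\begin{lemma}\label{eqlocal}
The function $V_i$ is a local solution for $g_i$ on $U_i$. If $g_i$ is strict, then $(K_i\cap U_i)\setminus S_i$ is polar.
\end{lemma}

\begin{proof}
Let $B\Subset U_i$ be a ball, $x\in B$, $\rho=\rho_i$ and $r=r_i$. The ball meets no $K_j$ or $S_j$ with $j\ne i$. By Lemma \ref{support}, on $\{\rho<\tau^B\}$ we therefore have $X_\rho\in S_i$ a.s., and then $\tau_i\le\rho$ by \eqref{markov}. Consequently
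\begin{equation}\label{onpath}
V_i(x)=\Ex_x\big[e^{-r\tau_i}g_i(X_{\tau_i})\ind{\tau_i<\tau^B}+e^{-r\tau^B}V_i(X_{\tau^B})\ind{\tau_i\ge\tau^B}\big]\le v(x),
\end{equation}
where $v=R_B[g_i,V_i]$.

Let $\sigma=\eta^{\{v=g_i\}}\wedge\tau^B$. Since $g_i\le V_i\le v$, we have $V_i(X_\sigma)=v(X_\sigma)$. Also $v(x)=\Ex_x[e^{-r(\sigma\wedge\rho)}v(X_{\sigma\wedge\rho})]$. Subtract \eqref{wait}, and use $V_i(X_\rho)=g_i(X_\rho)$ on $\{\rho<\sigma\}$:
\[
(v-V_i)(x)\le\Ex_x\big[e^{-r\rho}(v-V_i-k_i)(X_\rho);\,\rho<\sigma\big].
\]
So $\Delta=\sup_B(v-V_i)$ satisfies $\Delta\le(\Delta-\min_{\overline B}k_i)^+$. By (A), $\Delta=0$. Thus $V_i=v$ is a local solution.

Equality in \eqref{onpath} shows that $\tau_i(u)\wedge\tau^B$ is optimal in $R_B[g_i,V_i]$ for almost every $u$. By \eqref{doob}, $A$ then vanishes at this time. If $g_i$ is strict and $x\in K_i$ is regular for $K_i$, this forces $\tau_i(u)=0$, so $x\in S_i$. Now apply (P2).
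\end{proof}

\begin{proof}(of Proposition \ref{where})\\
By \eqref{markov}, $M^i$ does not jump at a stopping time at which $X\notin S_i$. This gives continuity. On $\{\tau_i(u)<\eta^S\wedge\zeta\}$ we have $\tau_i(u)>0$, and $X_{\tau_i(u)}\in K_i\setminus S_i$ by Lemma \ref{support}. Since $K_i\setminus Z\subset U_i$, Lemma \ref{eqlocal} shows that $X_{\tau_i(u)}\in Z$ a.s.\ on this event. Finally, $-dM^i$ is the image of Lebesgue measure under $u\mapsto\tau_i(u)$, restricted to $[0,\zeta)$.
\end{proof}

\section{Existence of equilibria: Payoffs below $C^2$}\label{secpure}

Small rapid oscillations of the payoffs confine the players to disjoint regions, whatever their opponents do. We first make this precise. We then apply Schauder's theorem to the value functions on the region where nobody stops.

\begin{definition}(barrier)\\
A \emph{barrier} for $(g_i,f_i)$ at $x\in D$ consists of an open ball $B\Subset D$ containing $x$ and a function $\varphi\in C^2(\overline B)$ with
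\[
(L-r_i)\varphi\ge0\ \text{ and }\ \varphi\le f_i\ \text{ on }\overline B,\qquad\varphi\le g_i\ \text{ on }\partial B,\qquad\varphi(x)>g_i(x).
\]
Let $F_i$ be the set of points without a barrier; it is closed in $D$. The game is \emph{separated} if $F_1,\dots,F_N$ are pairwise disjoint.
\end{definition}

\begin{lemma}\label{barrier}
\begin{enumerate}[(i)]
\item In every equilibrium, $\overline K_i\subset F_i$.
\item If $\varphi$ is a barrier at $x$ and $\eps>0$ is small, then $\varphi-\eps$ is a barrier at all points near $x$, for all payoffs uniformly within $\eps$ of $(g_i,f_i)$.
\item If $g_i$ is $C^2$ near $x$ and $\ell_i(x)<0$, there are barriers at $x$ on arbitrarily small balls.
\item For $\gamma<2$ there is a dense $G_\delta$ set of $g\in(\mathcal C^\gamma)^N$ for which the game is separated for every $f$ satisfying (A).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Dynkin's formula, stopping at $\tau^B$ yields at least $\varphi(x)>g_i(x)$. Part (ii) is immediate. For (iii), take $\varphi=g_i+\eps(\delta^2-|\cdot-x|^2)$ on $B(x,\delta)$, with $\eps$ and $\delta$ small.

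(iv) Let $\mathcal U_n$ be the set of $g$ with the following property: at each $x\in D$ with $\dist(x,\partial D)\ge1/n$, for all but at most one $i$, the pair $(g_i,g_i+1/n)$ has a barrier on a ball of diameter less than $1/n$. By (ii) and compactness, $\mathcal U_n$ is open. If $g\in\bigcap_n\mathcal U_n$, the game is separated, because for each $x$ we have $k_i\ge1/n$ on $B(x,1/n)$ for large $n$.

To prove density, choose smooth $1$-periodic functions $p_1,\dots,p_N$ on $\R$ such that the sets $\{p_i''<1\}$ are pairwise disjoint. Given smooth $g^0$, put
\[
g_i(x)=g_i^0(x)+\Lambda h^2p_i(x_1/h).
\]
Then $(L-r_i)g_i=(L-r_i)g_i^0+\Lambda\alpha_{11}p_i''(x_1/h)+O(\Lambda h)$. Fix $\Lambda$ large. For small $h$ we have $\ell_i<0$ wherever $p_i''(x_1/h)\ge1$, so $g\in\bigcap_n\mathcal U_n$ by (iii). The $C^\gamma$ distance from $g$ to $g^0$ is $O(h^{2-\gamma})$.
\end{proof}

\begin{proposition}\label{schauder}
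Suppose that the game is separated and all $g_i$ are strict. Then there is an equilibrium in first entry times into sets $S_i\subset F_i$ that are closed in $D$. With $S_{-i}=\bigcup_{j\ne i}S_j$, the payoff of player $i$ on $D\setminus S_{-i}$ is $R_{D\setminus S_{-i}}[g_i,f_i]$, and $S_i$ is its contact set.
\end{proposition}

\begin{proof}
Let $G=D\setminus\bigcup_iF_i$. Choose open sets $O_i$ with $F_i\subset O_i\subset D$ and $D\cap\partial O_i\subset G$. Let $\Lambda$ bound all $|f_i|$ and $|g_i|$. Let $\mathcal K_i$ consist of the harmonic functions $z_i$ on $G$ such that $g_i\le z_i\le\Lambda$, and $z_i\ge\varphi$ on $G\cap B$ for every barrier $(B,\varphi)$ of player $i$. By (P1), $\mathcal K=\prod_i\mathcal K_i$ is convex and compact for locally uniform convergence.

\emph{Step 1: the map.} For $z\in\mathcal K$ let $v_i=R_{O_i}[g_i,b_i]$, where $b_i=z_i$ on $D\cap\partial O_i$ and $b_i=g_i$ on $\partial D$. Let $S_i(z)$ be the contact set of $v_i$. For a barrier $(B,\varphi)$, stopping at the exit from $B\cap O_i$ shows that $v_i\ge\varphi$ on $B\cap O_i$. Hence $S_i(z)\subset F_i$, and $S_i(z)$ is closed in $D$. Put
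\[
W_i(z)=R_{D\setminus S_{-i}(z)}[g_i,f_i].
\]
In the same way $W_i(z)$ dominates all barriers, so its contact set lies in $F_i$. Therefore $\Psi(z)=(W_i(z)|_G)_i$ belongs to $\mathcal K$. The same argument gives $R_D[g_i,f_i]|_G\in\mathcal K_i$, so $\mathcal K\ne\varnothing$.

\emph{Step 2: continuity of the entry times.} Let $z^n\to z$, and write $v_j^n$, $S_j^n$ and $v_j$, $S_j$ for the corresponding objects. Dominated convergence gives $v_j^n\to v_j$ pointwise on $O_j$. By Lemma \ref{local}(iii) the convergence is locally uniform. Start $X$ at $x\in G$.

For $t<\eta^{S_j}\wedge\zeta$, the set $X([0,t])\cap F_j$ is a compact subset of $\{v_j>g_j\}$. So $\eta^{S_j^n}>t$ for large $n$. On $\{\eta^{S_j}<\zeta\}$ the entry point is a.s.\ regular for $S_j$, by (P2). Lemma \ref{stable} and the strong Markov property now give
\[
\eta^{S_j^n}\wedge\zeta\longrightarrow\eta^{S_j}\wedge\zeta\quad\text{in }\PR_x\text{-probability}.
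\]
Hence $\rho^n=\eta^{S^n_{-i}}\wedge\zeta$ converges in probability to $\rho=\eta^{S_{-i}}\wedge\zeta$. Passing to subsequences, we may assume a.s.\ convergence.

\emph{Step 3: continuity of $\Psi$.} The number $W_i(z)(x)$ is the value of stopping the process
\[
Y_t^\rho=e^{-r_it}g_i(X_t)\ind{t<\rho}+e^{-r_i\rho}f_i(X_\rho)\ind{t\ge\rho}.
\]
For $z$ and all $z^n$ it suffices to use stopping times with values in $T=\{t\le\zeta:X_t\in F_i\cup\partial D\}$. If $\rho<\zeta$, then $X_\rho\in F_j$ for some $j\ne i$, so $\rho$ has positive distance from $T$. If $\rho=\zeta$, then $Y^\rho$ has no jump, by (B). In both cases $\sup_{t\in T}|Y_t^{\rho^n}-Y_t^\rho|\to0$. Thus $W_i(z^n)(x)\to W_i(z)(x)$. As $\mathcal K$ is compact, $\Psi$ is continuous.

\emph{Step 4: the fixed point.} The Schauder--Tychonoff theorem gives $z=\Psi(z)$. By Lemma \ref{local}(i), on $O_i$ we have $W_i(z)=R_{O_i}[g_i,W_i(z)]=v_i$. So $S_i=S_i(z)$ is the contact set of $W_i(z)$. From $x\notin S_{-i}$, the entry time into $S_i$ earns $W_i(z)(x)$ against $\eta^{S_{-i}}$. Since $g_i\le f_i$, no strategy earns more. From $x\in S_{-i}$ it earns $f_i(x)$, which is again the maximum.
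\end{proof}

\begin{proof}(of Theorem \ref{main1})\\
Intersect the set of Lemma \ref{barrier}(iv) with $\prod_i\mathcal G_{r_i}$. By Theorem \ref{strict} and Baire's theorem, the result is a dense $G_\delta$. Part (i) is Proposition \ref{schauder}. By Lemma \ref{barrier}(i), every equilibrium has $Z=\varnothing$, so Proposition \ref{where} gives (ii).
\end{proof}

\section{Existence of equilibria: Smooth payoffs}\label{secsmooth}

For $\gamma\ge2$ the set $Z$ need not be empty. But at a point where player $i$ is content with $g_i$, her opponents cannot be stopping quickly, since otherwise she would wait. This bounds the stopping rates on $Z$.

\begin{proposition}\label{rates}
If all $g_i$ are strict and in $C^2(\overline D)$, then every equilibrium is elementary, with rates that vanish outside $Z$.
\end{proposition}

\begin{proof}
Fix $j$ and an open set $D'\Subset D$. Write $M=M^j$, $\zeta'=\tau^{D'}$ and
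\[
\pi_t(x)=\PR_x(\tau_j<t\wedge\zeta')=\Ex_x[1-M_{(t\wedge\zeta')-}],\qquad 0<t\le1 .
\]
Let $i\ne j$ and $x\in K_i\cap D'$. By Dynkin's formula, stopping at $t\wedge\zeta'$ gives player $i$ at least
\[
g_i(x)-t\sup|\ell_i|+e^{-r_i}\,\pi_t(x)\inf_{D'}k_i .
\]
Hence $\pi_t(x)\le Ct$, with $C$ depending on $D'$ but not on $x$ or $t$.

For $0<s<t$, \eqref{markov} gives $\Ex_x[\pi_{t-s}(X_s);s<\zeta']\le\pi_t(x)$. The left side is continuous in $x$ by (P1), so it is at most $Ct$ on $Z\cap D'$. If $x\notin S_j$, then $M_{s-}\to1$ as $s\downarrow0$, and the left side tends to $\pi_t(x)$. Therefore
\begin{equation}\label{ratebound}
\pi_t\le Ct\quad\text{on }(Z\cap D')\setminus S_j .
\end{equation}

Let $\tilde M_t=M_{(t\wedge\eta^S\wedge\zeta')-}$. By Proposition \ref{where}, this process is continuous, and after any time $s$ it stays constant until the next visit to $Z$. Applying \eqref{markov} and \eqref{ratebound} at that visit gives
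\[
\Ex_x[\tilde M_t\mid\mathcal F_s]\ge(1-C(t-s))\tilde M_s,\qquad s<t\le s+1 .
\]
Iterating over fine partitions shows that $e^{Ct}\tilde M_t$ is a submartingale. Being continuous and of finite variation, it is nondecreasing. So $-\log\tilde M$ is Lipschitz with constant $C$.

We finish with the usual differentiation argument for additive functionals, as in Motoo's theorem. For $x\notin S$, the variable $\limsup_nn(1-M_{1/n})$ is $\PR_x$-a.s.\ a constant $\psi_j(x)$, by Blumenthal's law. Put $\psi_j=0$ on $S$. Then $\psi_j\le C$ on $D'$ and $\psi_j=0$ outside $Z$. By \eqref{markov} at fixed times and Fubini's theorem, $-\log M$ has derivative $\psi_j(X_t)$ for almost all $t<\eta^S\wedge\zeta$.
\end{proof}

For existence we approximate by games with pure equilibria. We pass to the limit in the value functions and read off the rates from them.

\begin{proposition}\label{smoothex}
Let $N=2$, and let $g_1,g_2\in C^2(\overline D)$ be strict, with $d\ge2$. Then there is an equilibrium in strategies of the form \eqref{elem}.
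\end{proposition}

\begin{proof}
Choose $g^n\to g$ uniformly such that Proposition \ref{schauder} applies to $(g^n,g^n+k)$. Let $S_i^n$ and $V_i^n$ be the resulting stopping sets and payoffs. Along a subsequence, $S_i^n\cup\partial D$ converges in the Hausdorff metric to $H_i\cup\partial D$, with $H_i\subset D$ closed in $D$. By Lemma \ref{barrier}(i)--(iii), $\ell_i\ge0$ on $H_i$. In this proof we put
\[
Z=H_1\cap H_2,\qquad S_i=H_i\setminus Z .
\]
Let $P_i$ be the polar set of points of $S_i$ that are not regular for $S_i$. We write $j=3-i$ and $r=r_i$.

\emph{Step 1: the limit outside $Z$.} By Lemma \ref{local}(iii) we may assume that $V_i^n$ converges locally uniformly on $D\setminus H_j$ to a local solution $V_i$ for $g_i$. Its contact set $K_i$ contains $S_i$. By Lemma \ref{stable}, $\eta^{S_i^n}\to0$ in probability from each regular point of $K_i$ in $K_i$. These points therefore lie in $S_i$, and $K_i\setminus S_i$ is polar. Extend $V_i$ by $f_i$ on $S_j$ and by $g_i$ on $Z\cup\partial D$.

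Let $y\in S_j\setminus P_j$. As $x\to y$, the first positive hitting time of $S_j$ tends to $0$ in $\PR_x$-probability, because $y$ is regular. Near $y$ the set $S_j$ is closed, and the hitting point is a.s.\ outside $P_j$. From there $\eta^{S_j^n}\to0$ in probability. Since the sets $S_i^n$ stay away from $y$, it follows that
\[
V_i^n(y)\to f_i(y),\qquad\lim_{x\to y}\,\limsup_{n\to\infty}|V_i^n(x)-f_i(y)|=0 .
\]
So $V_i$ is continuous at $y$. By (B) it is also continuous at $\partial D$, since $\zeta\to0$ in probability as the starting point approaches $\partial D$. Thus $V_i$ is continuous at every point outside $Z\cup P_j$, and $V_i^n\to V_i$ pointwise on $D\setminus(Z\cup P_j)$.

\emph{Step 2: the limit near $Z$.} Fix an open set $D'\Subset D$ and $0<c<\inf_{D'}k_i$. Put $\zeta'=\tau^{D'}$, $T_th(x)=\Ex_x[e^{-rt}h(X_t);t<\zeta']$ and
\[
p(x)=\Ex_x\int_0^{\zeta'}e^{-rs}\ell_i^+(X_s)\,ds,\qquad w^n=\min(V_i^n-g_i,c)+\sup|g_i^n-g_i|+p .
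\]
The function $p$ is continuous on $D'$, and $w^n\ge p\ge0$. For large $n$ we have $g_i^n+k_i-g_i>c$ on $D'$. So \eqref{wait} with $\sigma=t\wedge\zeta'$, together with Dynkin's formula for $g_i$, gives
\[
\min(V_i^n-g_i,c)(x)\ge\Ex_x\Big[e^{-r\sigma}\min(V_i^n-g_i,c)(X_\sigma)-\int_0^\sigma e^{-rs}\ell_i^+(X_s)\,ds\Big].
\]
Hence $w^n\ge T_tw^n$ on $D'$.

Along a subsequence, $w^n\to w$ weakly$^*$ in $L^\infty(D')$. By (P1), $T_tw^n\to T_tw$ locally uniformly. As $t\downarrow0$, the functions $T_tw$ increase to a bounded excessive function $\hat w\ge p$. For $x\in Z\cap D'$ choose $x_n\in S_i^n$ with $x_n\to x$. Then $T_tw(x)\le\lim_nw^n(x_n)=p(x)$, so $\hat w(x)=p(x)$. At points outside $Z\cup P_j$, Step 1 identifies $\hat w$. Altogether,
\begin{equation}\label{trunc}
\hat w-p=\min(V_i-g_i,c)\quad\text{on }D'\setminus P_j .
\end{equation}

By (P2) the left side is continuous along paths. It vanishes on $Z$ and equals $c$ on $S_j\setminus P_j$. As $D'$ is arbitrary, no point of $Z$ is regular for $S_j$. So $S_j$ contains its regular points in $D$, and $X_{\eta^{S_j}}\in S_j$ on $\{\eta^{S_j}<\zeta\}$. Moreover, by \eqref{trunc} and Step 1, $V_i(X)$ is continuous on $[0,\zeta]$ when $X_0\notin S_j$.

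\emph{Step 3: the rates.} Let $\hat A$ be the continuous additive functional associated with $\hat w$ as in \eqref{doob}. Before $\zeta'$, the process $e^{-rt}(\hat w-p)(X_t)$ is a nonnegative continuous semimartingale. Its finite variation part has differential
\[
e^{-rt}\big(\ell_i^+(X_t)\,dt-d\hat A_t\big).
\]
By Tanaka's formula, this measure is nonnegative on the zero set of the semimartingale. Hence $\ind{X_t\in Z}\,d\hat A_t\le\ind{X_t\in Z}\ell_i(X_t)\,dt$. The differentiation argument from Proposition \ref{rates} gives
\[
\ind{X_t\in Z}\,d\hat A_t=\kappa_i(X_t)\,dt,\qquad0\le\kappa_i\le\ell_i\mathbf 1_Z .
\]
By \eqref{trunc}, for $x\in Z$ the number $\kappa_i(x)$ is determined by the behaviour of $V_i(X)$ immediately after starting at $x$. So it does not depend on $D'$ or $c$. We let player $j$ use \eqref{elem} with the set $S_j$ and the locally bounded rate $\psi_j=\kappa_i/k_i$.

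\emph{Step 4: verification.} If $x\in S_j$, then $x\notin H_i$, so player $i$ receives the maximal amount $f_i(x)$. Let $x\notin S_j$ and $\rho=\eta^{S_j}\wedge\zeta$. Consider
\[
Y_t=e^{-rt}V_i(X_t)+\int_0^te^{-rs}\kappa_i(X_s)\,ds,\qquad t<\rho .
\]
This is a continuous semimartingale. Indeed, before $\zeta'$ we may use \eqref{trunc} from each visit to $Z$ until $(V_i-g_i)(X)$ reaches $c/2$. Until the next visit to $Z$ we use that $V_i$ is a bounded local solution. By continuity there are finitely many such alternations.

By Step 3 and It\^o's formula for $g_i$, the finite variation part of $Y$ does not charge $\{t:X_t\in Z\}$. On the complementary open set, \eqref{doob} shows that it is nonincreasing and moves only when $X\in K_i$. It is thus constant before $\eta^{S_i}$.

Put $m_t=\exp(-\int_0^t\psi_j(X_s)\,ds)$ and
\[
\Pi_t=e^{-rt}m_tV_i(X_t)+\int_0^te^{-rs}m_s(\psi_jf_i)(X_s)\,ds .
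\]
Since $\psi_j(f_i-V_i)=\kappa_i$, we have $d\Pi=m\,dY$. The process $\Pi$ is bounded and continuous on $[0,\rho]$. It is therefore a supermartingale there, and a martingale up to $\rho\wedge\eta^{S_i}$.

A stopping time $\tau$ earns player $i$ at most $\Ex_x\Pi_{\tau\wedge\rho}\le V_i(x)$. Both inequalities are equalities if $\tau\le\eta^{S_i}$ and $X_\tau\in H_i\cup\partial D$. This holds for every $\tau_i(u)$ of the strategy $(S_i,\psi_i)$, because $\psi_i$ vanishes outside the closed set $Z$. So that strategy is a best response.
\end{proof}

\begin{proof}(of Theorem \ref{main2})\\
Take the set $\prod_i(\mathcal G_{r_i}\cap\mathcal C^\gamma)$. By Theorem \ref{strict} it is a dense $G_\delta$, and $N$ independent copies of $\xi$ show that it is prevalent. By Lemma \ref{barrier}, $\overline K_i\subset F_i\subset\{\ell_i\ge0\}$ in every equilibrium. Now (i) follows from Proposition \ref{rates}, (ii) is Proposition \ref{smoothex}, and (iii) follows from Propositions \ref{schauder} and \ref{where}.
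\end{proof}

\section{Sharpness of the results}\label{secsharp}

\begin{proof}(of Proposition \ref{sharp})\\
Parts (i) and (ii) use the same game. Let $h(x)$ be $x$ for $d=1$, $\log|x|$ for $d=2$, and $4-|x|^{2-d}$ for $d\ge3$. Put $D=\{0<h<3\}$ and $\Gamma_i=\{h=i\}$. All payoffs are Lipschitz functions of $h$ that vanish on $\partial D$ and satisfy (A). As a function of $h$, the payoff $g_i$ is smooth with positive second derivative on $(0,i)$ and on $(i,3)$. We prescribe
\[
g_1=1,\ \ g_2=-5,\ \ f_2=-4\ \text{ on }\Gamma_1,\qquad g_2=-1,\ \ f_1=4\ \text{ on }\Gamma_2 .
\]
Since $h$ is harmonic, Lemma \ref{barrier}(iii) gives $F_i\subset\Gamma_i$. Roughly, player 1 wants to stop if player 2 does not, and player 2 wants to stop if player 1 does.

(i) Keep $k$ fixed and perturb $g$ by at most $\eps$. Suppose that there is a pure equilibrium. By Lemma \ref{barrier}, $\overline K_i$ lies within some distance $\delta$ of $\{0,i,3\}$, where $\delta\to0$ as $\eps\to0$. Call player $i$ active if $S_i$ meets $[i-\delta,i+\delta]$. Up to a uniform error tending to $0$, the function $V_i$ is piecewise linear. Its nodes are $0$ and $3$, with value $0$, and the points $j$ of the active players, with value $g_i(j)$ if $j=i$ and $f_i(j)$ otherwise. By Lemma \ref{eqlocal}, $V_i$ is concave on $[i-\frac12,i+\frac12]$. For small $\eps$, each case is impossible:
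\begin{itemize}
\item If nobody is active, then $V_1(1)\approx0<g_1(1)$.
\item If only player 1 is active, then $V_2(2)\approx-2<g_2(2)$.
\item If only player 2 is active, then $V_2$ is close to a function whose slope rises from $-\frac12$ to $1$ at $2$.
\item If both are active, then $V_1$ is close to a function whose slope rises from $1$ to $3$ at $1$.
\end{itemize}

(ii) Suppose that the unperturbed game has a pure equilibrium. Then $S_i\subset\Gamma_i$, and $V_i$ is the expected payoff at the first entry into $S_1\cup S_2\cup\partial D$. The pair $(V_1,V_2)$ equals $(1,-4)$ on $S_1$ and $(4,-1)$ on $S_2$.

Near $\Gamma_l$, $l=1,2$, and up to a polar set, $V_i$ differs from a harmonic function by the balayage of a bounded harmonic function onto $S_l$. The Riesz measure of a balayage is carried by the regular points of the set \cite{Doob}. So, up to a polar set, $V_i$ is the Green potential of a finite signed measure $\mu_i+\nu_i$ that does not charge polar sets, with $\mu_i$ carried by $S_i$ and $\nu_i$ by $S_{3-i}$. By Lemma \ref{eqlocal}, $\mu_i\ge0$ and $V_i$ is continuous near $\Gamma_i$.

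Write $\mu_i,\nu_i$ also for the total masses. The symmetry of the Green function gives $\int V_1\,d(\mu_2+\nu_2)=\int V_2\,d(\mu_1+\nu_1)$, that is,
\[
\nu_1+\nu_2=-4(\mu_1+\mu_2).
\]
With a suitable normalization, the potential of a unit mass on $\Gamma_j$ has mean $\min(i,j)\,(3-\max(i,j))$ over $\Gamma_i$. Averaging $V_i\ge g_i$ over $\Gamma_i$ therefore gives
\[
2\mu_1+\nu_1\ge1,\qquad2\mu_2+\nu_2\ge-1 .
\]
The sum reads $-2(\mu_1+\mu_2)\ge0$. So $\mu_1=\mu_2=0$, and both inequalities are equalities. Hence $V_1=1$ on $\Gamma_1$, and $V_1$ is harmonic on $\{0<h<2\}$. It equals $h$ on $\{0<h<1\}$ and thus, by analyticity, on $\{0<h<2\}$. But $\nu_1=1$, so $S_2$ has a regular point. At this point $V_1$ has the limit $4$, whereas $h$ has the limit $2$. This is a contradiction.

(iii) The set of $g$ with $\ell_1,\ell_2>0$ on $\overline D$ is nonempty and open for $\gamma\ge2$. Let each player $j$ use \eqref{elem} with $S_j=\varnothing$ and $\psi_j=\ell_i/k_i$, $i=3-j$. These are the classical attrition rates, see \cite{Steg}. By Dynkin's formula, every stopping time earns player $i$ exactly $g_i(x)$. So we have an equilibrium, and it is not pure.
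\end{proof}

\section{Discussion}\label{disc}

We have shown that the class of strategies needed in a generic war of attrition depends on the dimension. On the line, an opponent can make a player indifferent at a single point, and that point is hit. In higher dimensions, indifference matters only on a set of positive capacity. For a generic payoff, an opponent who acts at a distance cannot produce such a set. The dimension enters only in the capacity estimate at the end of the proof of Theorem \ref{strict}, where $d=2$ is the borderline case.

Several questions remain open. For generic payoffs of class $C^2$ or smoother whose regions $\{\ell_i\ge0\}$ overlap, we have not decided whether some equilibrium is pure. Proposition \ref{sharp}(iii) only shows that not all of them need be. In that case we have also proved existence only for two players. Furthermore, we make no claim about the regularity of the stopping sets. Near a game such as that of Proposition \ref{sharp}(ii), we expect them to have very many small components.

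Section \ref{secstrict} does not refer to a game. It applies whenever an agent locally solves an ordinary stopping problem with boundary values that are determined endogenously. It may therefore be useful for other timing games. A natural next case is a finite time horizon, where points of space-time are polar even for a linear diffusion.

\appendix
\section{Appendix}

\begin{proof}(of Lemma \ref{local})\\
(i) On each component of $U$ the exit distributions are mutually equivalent, so we may take $b$ Borel. The reward process is bounded and right-continuous, and its only jump, at $\tau^U$, is upward. By the general theory of optimal stopping \cite[Chapter 2]{EK}, its Snell envelope is $e^{-rt}v(X_t)$ stopped at $\tau^U$. The envelope is a martingale up to $\eta^K\wedge\tau^U$, this time is optimal, and the dynamic programming principle holds. This gives all claims except continuity.

Apply dynamic programming at $t\wedge\tau^U$. Postponing an earlier stop until that time has an expected cost that tends to $0$ with $t$, because $g$ is uniformly continuous. Hence
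\[
v(x)-\Ex_x[e^{-rt}v(X_t);t<\tau^U]\longrightarrow0\qquad(t\downarrow0)
\]
locally uniformly on $U$. The rate depends on $g$ and $b$ only through their bounds and the modulus of continuity of $g$. By (P1), $v$ is continuous, with a local modulus depending on the same data.

(ii) The process $e^{-rt}v(X_t)$ is a supermartingale up to $\tau^B$ that dominates the reward. It is a martingale up to $\eta^K\wedge\tau^B$, where it equals the reward.

(iii) By (ii) and the modulus obtained in (i), the Arzel\`a--Ascoli theorem applies. The defining properties of a local solution pass to locally uniform limits.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} I.~Babu\v ska and R.~Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. \emph{Multiscale Model. Simul.}, 9:373--406, 2011.

\bibitem{BDM} J.~Baxter, G.~Dal Maso, and U.~Mosco. Stopping times and $\Gamma$-convergence. \emph{Trans. Amer. Math. Soc.}, 303:1--38, 1987.

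\bibitem{BF} A.~Bensoussan and A.~Friedman. Nonzero-sum stochastic differential games with stopping times and free boundary problems. \emph{Trans. Amer. Math. Soc.}, 231:275--327, 1977.

\bibitem{BC} P.~Bernard and G.~Contreras. A generic property of families of Lagrangian systems. \emph{Ann. of Math.}, 167:1099--1108, 2008.

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem{CL} P.~Cattiaux and J.-P. Lepeltier. Existence of a quasi-Markov Nash equilibrium for non-zero sum Markov stopping games. \emph{Stochastics}, 30:85--103, 1990.

\bibitem{CO} S.~Christensen and F.~Oli\'u. Symmetric multiplayer preemption games for diffusions with absolutely continuous and singular stopping. arXiv:2612.01589, 2026.

\bibitem{CS} S.~Christensen and B.~Schultz. On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type. arXiv:2406.09820, 2024.

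\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar II}. Pitman, 1982.

\bibitem{DFM} T.~De Angelis, G.~Ferrari, and J.~Moriarty. Nash equilibria of threshold type for two-player nonzero-sum games of stopping. \emph{Ann. Appl. Probab.}, 28:112--147, 2018.

\bibitem{DGM0} J.-P. D\'ecamps, F.~Gensbittel, and T.~Mariotti. Mixed-strategy equilibria in the war of attrition under uncertainty. arXiv:2210.08848, 2022.

\bibitem{DGM} J.-P. D\'ecamps, F.~Gensbittel, and T.~Mariotti. Mixed Markov-perfect equilibria in the continuous-time war of attrition. \emph{Ann. Appl. Probab.}, 36:1769--1814, 2026.

\bibitem{Doob} J.~L. Doob. \emph{Classical Potential Theory and Its Probabilistic Counterpart}. Springer, 1984.

\bibitem{EP} E.~Ekstr\"om and G.~Peskir. Optimal stopping games for Markov processes. \emph{SIAM J. Control Optim.}, 47:684--702, 2008.

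\bibitem{EK} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{Lecture Notes in Math.} 876. Springer, 1981.

\bibitem{FRS} A.~Figalli, X.~Ros-Oton, and J.~Serra. Generic regularity of free boundaries for the obstacle problem. \emph{Publ. Math. IH\'ES}, 132:181--292, 2020.

\bibitem{GKK} G.~Georgiadis, Y.~Kim, and H.~D. Kwon. The absence of attrition in a war of attrition under complete information. \emph{Games Econom. Behav.}, 131:171--185, 2022.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{HZ} S.~Hamad\`ene and J.~Zhang. The continuous time nonzero-sum Dynkin game problem and application in game options. \emph{SIAM J. Control Optim.}, 48:3659--3669, 2010.

\bibitem{Harsanyi} J.~C. Harsanyi. Games with randomly disturbed payoffs: a new rationale for mixed-strategy equilibrium points. \emph{Internat. J. Game Theory}, 2:1--23, 1973.

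\bibitem{Herve} R.-M. Herv\'e. Recherches axiomatiques sur la th\'eorie des fonctions surharmoniques et du potentiel. \emph{Ann. Inst. Fourier}, 12:415--571, 1962.

\bibitem{HH} R.-M. Herv\'e and M.~Herv\'e. Les fonctions surharmoniques associ\'ees \`a un op\'erateur elliptique du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier}, 19:305--359, 1969.

\bibitem{HSY} B.~R. Hunt, T.~Sauer, and J.~A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27:217--238, 1992.

\bibitem{Mignot} F.~Mignot. Contr\^ole dans les in\'equations variationelles elliptiques. \emph{J. Funct. Anal.}, 22:130--185, 1976.

\bibitem{Nagai} H.~Nagai. Non zero-sum stopping games of symmetric Markov processes. \emph{Probab. Theory Related Fields}, 75:487--497, 1987.

\bibitem{Steg} J.-H. Steg. Symmetric equilibria in stochastic timing games. Working paper, Bielefeld University, 2015.

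\end{thebibliography}
\end{document}
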